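\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\rhoT}{\overline{\rho}_T}
\newcommand{\IT}{\overline{I}_T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the identifiability of interaction functions\\
in systems of interacting particles}
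\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Lu, Maggioni, Tang and Zhang showed that a coercivity condition makes the
interaction function of a stochastic particle system identifiable. They verified
the condition for linear systems with Gaussian initial laws and for a class of
stationary nonlinear systems of three particles. We give a short proof of their
theorem. In both cases, two relative positions have a joint density proportional
to $k(u)k(v)k(u-v)$ with $-\log k$ negative definite. Coercivity then follows from
Plancherel's theorem, because one application of the Cauchy--Schwarz inequality
shows that the Fourier transform of $k$ is positive everywhere. No M\"untz-type
theorem or polynomial approximation is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Many models of collective motion are specified by one function of one variable,
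the force between two particles at a given distance. Trajectories reveal only sums
of these forces, so it is not obvious that they determine the function. Coercivity
conditions were introduced in \cite{BFHM17,LZTM19} to address this question. This
note gives a short proof of the main theorem of Li, Lu, Maggioni, Tang and Zhang
\cite{LLMTZ}, which establishes such a condition for two classes of stochastic
systems.

For a function $h$ on $\R^+=[0,\infty)$, define
\[
F_h(u)=h(|u|)\frac{u}{|u|}\quad (0\neq u\in\R^d),\qquad F_h(0)=0,\qquad
b_h(\bx)=\Big(\frac1N\sum_{j\neq i}F_h(\bx_j-\bx_i)\Big)_{i=1}^N .
\]
The system of $N\geq3$ particles in $\R^d$ with interaction function $\phi$ and
noise level $\sigma>0$ is
\begin{equation}\label{eq:sys}
d\bX^t=b_\phi(\bX^t)\,dt+\sigma\,d\bB^t,\qquad \bX^0\sim\mu_0 ,
\end{equation}
where $\bB$ is a standard Brownian motion in $\R^{Nd}$ and $\mu_0$ is exchangeable
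and absolutely continuous. As in \cite{LLMTZ}, $\bX$ is a solution on $[0,T]$ whose
law at each time is exchangeable. Put $\br_{ij}^t=\bX_i^t-\bX_j^t$, let $\rho_t$ be
the law of $|\br_{12}^t|$, and let $\rhoT=\frac1T\int_0^T\rho_t\,dt$. The normalized
log-likelihood ratio of a candidate $\varphi\in L^2(\rhoT)$ is
\begin{equation}\label{eq:lik}
\cE(\varphi)=\frac{1}{\sigma^2TN}\int_0^T
\Big(\ip{b_\varphi(\bX^t)}{d\bX^t}-\tfrac12|b_\varphi(\bX^t)|^2dt\Big).
\end{equation}

\begin{definition}[Identifiability]
Let $\cH$ be a linear subspace of $L^2(\rhoT)$ containing $\phi$. We call $\phi$
identifiable in $\cH$ if $\E\,\cE(\varphi)<\E\,\cE(\phi)$ for every other
$\varphi\in\cH$.
\end{definition}

\begin{definition}[Coercivity condition]
For $h\in L^2(\rhoT)$, set
\[
I_t(h)=\E\ip{F_h(\br_{12}^t)}{F_h(\br_{13}^t)},\qquad
\IT(h)=\frac1T\int_0^TI_t(h)\,dt .
\]
The coercivity condition holds on a linear subspace $\cH\subset L^2(\rhoT)$ if $\IT$
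has a positive infimum on the unit sphere of each finite-dimensional subspace of
$\cH$.
\end{definition}

The quadratic form $\IT$ is bounded by $\|h\|^2_{L^2(\rhoT)}$, and finite-dimensional
spheres are compact. So the coercivity condition says exactly that $\IT(h)>0$ for all
$0\ne h\in\cH$.

We call $\psi:\R^d\to\R$ \emph{negative definite} if it is even and
\begin{equation}\label{eq:nd}
\sum_{i,j=1}^n c_ic_j\,\psi(x_i-x_j)\leq0
\quad\text{whenever } x_i\in\R^d,\ c_i\in\R,\ \sum_{i=1}^nc_i=0 .
\end{equation}
Taking $n=2$ shows that $\psi\geq\psi(0)$. The result to be proved is
\cite[Theorem 1.3]{LLMTZ}.

\begin{theorem}\label{thm:main}
The following statements hold for the system \eqref{eq:sys}.
\begin{itemize}
\item[(a)] If the coercivity condition holds on a linear subspace
$\cH\subset L^2(\rhoT)$ containing $\phi$, then $\phi$ is identifiable in $\cH$.
\item[(b)] If $\phi(r)=\theta r$ with $\theta\in\R$, and $\mu_0$ is a non-degenerate
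exchangeable Gaussian law, then the coercivity condition holds on $L^2(\rhoT)$.
\item[(c)] Let $N=3$ and $\phi=\Phi'$, where
\begin{equation}\label{eq:Phi}
\Phi(r)=ar^{2\beta}+\Phi_0(r),\qquad a>0,\quad \beta\in[\tfrac12,1],
\end{equation}
$\Phi_0\in C^2(\R^+,\R)$, and $\Phi_0(|\cdot|)$ is negative definite on $\R^d$.
Suppose that $(\br_{12}^t,\br_{13}^t)$ starts from its invariant density
\begin{equation}\label{eq:p}
p(u,v)=\frac1Z\exp\Big(-\frac{2}{3\sigma^2}
\big[\Phi(|u|)+\Phi(|v|)+\Phi(|u-v|)\big]\Big).
\end{equation}
Then the coercivity condition holds on $L^2(\rhoT)$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{LLMTZ} the noise is normalized to $\sigma=1$, and the statement of the
theorem prints the invariant density with the factor $\frac13$. For $\sigma=1$ the
invariant density has the factor $\frac23$, which is the one used in the proof there
(Proposition 4.7 and Lemma 4.9). We keep $\sigma$ arbitrary, so the stationary system
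with factor $\frac13$ is included too, as the case $\sigma^2=2$. The further
hypothesis $\Phi(r)\to\infty$ of \cite{LLMTZ} is automatic, since
$\Phi_0\geq\Phi_0(0)$.
\end{remark}

Part (a) is a short computation, and we prove it as in \cite{LLMTZ}. The substance
lies in (b) and (c), which are treated separately there. For (b), the covariance is
diagonalized, the integral kernel is expanded in a multivariate power series, and a
theorem on the density of polynomials is applied. For (c), the general potential is
compared with a pure power, and the pure power with a Gaussian kernel through a Gamma
integral. A series expansion in polar coordinates then leads to a M\"untz-type theorem
on the half-line. Li and Lu \cite{LL} extended this approach to any number of
particles, for a related class of potentials. Wang, Seroussi and Lu \cite{WSL} use a
conditional independence assumption to obtain an $N$-dependent form of coercivity,
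for which the non-strict inequality $I_t\geq0$ is enough.

Here (b) and (c) are two instances of one statement, Proposition \ref{prop:key}. In
both, $(\br_{12}^t,\br_{13}^t)$ has a density $Z^{-1}k(u)k(v)k(u-v)$ with $-\log k$
negative definite, and
\[
I_t(h)=\frac{1}{(2\pi)^dZ}\int_{\R^d}\widehat k(\xi)\,
\big|\widehat{kF_h}(\xi)\big|^2d\xi,
\qquad\text{where }\ \widehat f(\xi)=\int_{\R^d} f(x)e^{-i\ip{\xi}{x}}dx .
\]
It remains to see that $kF_h$ is square integrable and that $\widehat k>0$. Each takes
a few lines with the product $k(u+v)k(u-v)$. The only tools are Plancherel's theorem
and Schoenberg's elementary Lemma \ref{lem:sch}, whose proof is included. The argument
does not separate $\Phi$ into its two terms and does not use radial symmetry. It also
applies to all $N\geq 3$ and to more potentials (Remark \ref{rmk:N}).

The ingredients have precedents. Deducing strict positivity of a convolution kernel
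from its Fourier transform is standard \cite{SGFSL}, and Fourier deconvolution is used
for mean-field systems in \cite{DH}. Up to a constant, $\widehat k$ is a symmetric
infinitely divisible density. The zeros and supports of such laws are a classical
subject \cite{Sharpe,Berg}, and we do not claim the positivity of $\widehat k$ as new.
Our proof of it adapts the argument of Regev and Stephens-Davidowitz \cite{RSD} for
Gaussian sums over lattices, which combines Cauchy--Schwarz with sum and difference
variables, a device familiar from Ginibre's correlation inequalities \cite{Ginibre}.
Price \cite{Price} carried their inequality over to heat kernels on finite abelian
groups, and the averaging step in Lemma \ref{lem:k}(i) also appears in his paper. The
contribution of this note is to reduce both (b) and (c) to these elementary
inequalities, proved directly on $\R^d$.

Section \ref{sec:cc} proves (a) and Proposition \ref{prop:key}. Sections
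\ref{sec:linear} and \ref{sec:nonlinear} identify $k$ for the linear and the nonlinear
systems. The Appendix recalls, with proofs, standard facts on kernels and on gradient
systems. Table \ref{tab} collects the notation.

\begin{table}[ht]
\centering
\caption{Notation}\label{tab}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$\phi$, $\Phi$ & interaction function and its potential\\
$F_h$, $b_h$ & pair force and drift generated by $h$\\
$\br_{ij}^t$ & relative position $\bX_i^t-\bX_j^t$\\
$\rho_t$, $\rhoT$ & law of $|\br_{12}^t|$ and its time average\\
$I_t$, $\IT$ & coercivity form and its time average\\
$p_k$ & probability density proportional to $k(u)k(v)k(u-v)$\\
\bottomrule
\end{tabular}
\end{table}

\section{The coercivity condition and strictly positive convolutions}\label{sec:cc}

\subsection{From coercivity to identifiability}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
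For $h\in L^2(\rhoT)$, expanding the square and using exchangeability gives, for
almost every $t$,
\begin{equation}\label{eq:square}
\E|b_h(\bX^t)|^2=\frac{N-1}{N}\Big(\E|F_h(\br_{12}^t)|^2+(N-2)I_t(h)\Big).
\end{equation}
This is integrable over $[0,T]$. Hence, when \eqref{eq:sys} is substituted into
\eqref{eq:lik}, the integral against $d\bB^t$ has mean zero. Completing the square
and using \eqref{eq:square}, we get for $0\neq h\in\cH$
\[
\E\,\cE(\phi)-\E\,\cE(\phi+h)=\frac{1}{2\sigma^2TN}\int_0^T\E|b_h(\bX^t)|^2dt
\geq\frac{(N-1)(N-2)}{2\sigma^2N^2}\,\IT(h)>0. \qedhere
\]
\end{proof}

\subsection{A criterion for coercivity}

Call $k:\R^d\to(0,1]$ \emph{admissible} if it is integrable and $k=e^{-\psi}$, where
$\psi$ is continuous and negative definite with $\psi(0)=0$. Such a $k$ is even, and
it defines a probability density
\[
p_k(u,v)=Z^{-1}k(u)k(v)k(u-v)
\]
on $\R^{2d}$. Both marginals of $p_k$ equal $Z^{-1}k\,(k*k)$.

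\begin{lemma}\label{lem:k}
If $k$ is admissible, then {\rm(i)} $k*k\geq\|k\|_{L^2}^2\,k$, and {\rm(ii)}
$\widehat k>0$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $\Psi(u,v)=\psi(u+v)+\psi(u-v)$ and $K(u,v)=e^{-\Psi(u,v)}=k(u+v)k(u-v)$.

(i) Apply \eqref{eq:nd} to the points $0,\,u+v,\,u,\,v$ with coefficients
$1,1,-1,-1$. This gives $\Psi(u,v)\leq2\psi(u)+2\psi(v)$, that is,
\begin{equation}\label{eq:par}
k(u+v)k(u-v)\geq k(u)^2k(v)^2 .
\end{equation}
Since $k$ is even, the arithmetic-geometric mean inequality yields
\[
(k*k)(u)=\int\frac{k(u+v)+k(u-v)}{2}\,k(v)\,dv\geq k(u)\int k(v)^2dv .
\]

(ii) Apply \eqref{eq:nd} to the $2n$ points $\pm x_i$, giving both $x_i$ and $-x_i$
the coefficient $c_i$. This shows that $\sum c_ic_j\Psi(x_i,x_j)\leq0$ when
$\sum c_i=0$. So $K$ is a positive-definite kernel by Lemma \ref{lem:sch}. It is also
continuous and integrable on $\R^{2d}$. Taking Riemann sums on large cubes, we see
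that the symmetric bilinear form
\[
Q(f,g)=2^d\iint f(u)g(v)K(u,v)\,du\,dv
\]
is positive semidefinite on bounded continuous real functions. Let
$g_\xi(u)=\cos(2\ip{\xi}{u})$. As $K$ is even in each variable, the substitution
$x=u+v$, $y=u-v$ gives
\[
Q(g_\xi,g_\eta)=2^d\iint e^{-2i\ip{\xi}{u}-2i\ip{\eta}{v}}K(u,v)\,du\,dv
=\widehat k(\xi+\eta)\,\widehat k(\xi-\eta).
\]
The Cauchy--Schwarz inequality $Q(g_\xi,g_0)^2\leq Q(g_\xi,g_\xi)\,Q(g_0,g_0)$
therefore reads
\begin{equation}\label{eq:double}
\widehat k(\xi)^4\leq\widehat k(2\xi)\,\widehat k(0)^3 .
\end{equation}
The function $\widehat k$ is real and continuous with $\widehat k(0)>0$, so it is
positive on a ball around the origin. By \eqref{eq:double} it is then positive on the
ball of twice the radius, and hence everywhere.
\end{proof}

\begin{proposition}\label{prop:key}
Let $k$ be admissible and let $(U,V)$ have density $p_k$. Then
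\begin{equation}\label{eq:key}
\E\ip{F(U)}{F(V)}>0\quad\text{for every Borel } F:\R^d\to\R^d
\text{ with } 0<\E|F(U)|^2<\infty .
\end{equation}
Consequently, the coercivity condition holds on $L^2(\rhoT)$ if, for each $t\in[0,T]$,
the pair $(\br_{12}^t,\br_{13}^t)$ has density $p_{k_t}$ for some admissible $k_t$.
\end{proposition}

\begin{proof}
Put $f=kF$. By Lemma \ref{lem:k}(i),
\[
\|k\|_{L^2}^2\int|f|^2\leq\int|F|^2\,k\,(k*k)=Z\,\E|F(U)|^2<\infty ,
\]
so $f$ is a nonzero element of $L^2(\R^d;\R^d)$. Since $k\in L^1$, Plancherel's
theorem and Lemma \ref{lem:k}(ii) give
\[
Z\,\E\ip{F(U)}{F(V)}=\int\ip{f}{k*f}
=\frac1{(2\pi)^d}\int\widehat k\,|\widehat f\,|^2>0 .
\]

Now let $0\neq h\in L^2(\rhoT)$. The function $t\mapsto\E|F_h(\br_{12}^t)|^2$ has
average $\|h\|^2_{L^2(\rhoT)}$ over $[0,T]$. It is therefore finite almost everywhere
and nonzero on a set of positive measure. Where it vanishes, $I_t(h)=0$. Where it is
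finite and nonzero, $I_t(h)>0$ by \eqref{eq:key}. Hence $\IT(h)>0$.
\end{proof}

\section{Linear systems}\label{sec:linear}

For linear systems, the function $k_t$ in Proposition \ref{prop:key} is a Gaussian.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Subtracting two equations in \eqref{eq:sys} gives
\[
d\br_{1j}^t=-\theta\,\br_{1j}^t\,dt+\sigma\,d(\bB_1^t-\bB_j^t),\qquad j=2,3 .
\]
For a symmetric $d\times d$ matrix $S>0$, write
\[
M(S)=\begin{pmatrix}2S&S\\S&2S\end{pmatrix},\qquad\text{so that}\qquad
M(S)^{-1}=\frac13\begin{pmatrix}2S^{-1}&-S^{-1}\\-S^{-1}&2S^{-1}\end{pmatrix}.
\]
By exchangeability, $(\br_{12}^0,\br_{13}^0)$ is centered with covariance $M(S_0)$,
where $S_0=\operatorname{cov}(\bX_1^0)-\operatorname{cov}(\bX_1^0,\bX_2^0)$. Since
$2S_0=\operatorname{cov}(\br_{12}^0)$ and $\mu_0$ is non-degenerate, $S_0>0$. The noise
$(\bB_1^t-\bB_2^t,\bB_1^t-\bB_3^t)$ has covariance $M(tI_d)$. Thus
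$(\br_{12}^t,\br_{13}^t)$ is centered Gaussian with covariance $M(S_t)$, where
\[
S_t=e^{-2\theta t}S_0+\sigma^2\Big(\int_0^te^{-2\theta s}ds\Big)I_d>0 .
\]
By the formula for $M(S)^{-1}$, its density is $p_{k_t}$ with
$k_t(x)=\exp\big(-\frac16\ip{x}{S_t^{-1}x}\big)$. This function is admissible by Lemma
\ref{lem:ex}, and Proposition \ref{prop:key} applies.
\end{proof}

\section{Stationary nonlinear systems}\label{sec:nonlinear}

In equilibrium, $k$ is the Boltzmann factor of a pair of particles,
\begin{equation}\label{eq:k}
k(x)=\exp\Big(-\frac{2}{N\sigma^2}\big[\Phi(|x|)-\Phi(0)\big]\Big).
\end{equation}

\subsection{The invariant density of the relative positions}

\begin{proposition}\label{prop:inv}
Let $\phi=\Phi'$ be locally bounded on $\R^+$, with $\Phi$ locally Lipschitz, and let
$k$ in \eqref{eq:k} be admissible. Then the probability density proportional to
$\prod_{i<j}k(\br_{ij})$ is invariant for $(\br_{12}^t,\dots,\br_{1N}^t)$.
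\end{proposition}

\begin{proof}
The product is integrable, being at most $\prod_{j\geq2}k(\br_{1j})$. Almost
everywhere, $b_\phi=-\nabla J$ with $J(\bx)=\frac1N\sum_{i<j}\Phi(|\bx_i-\bx_j|)$. Let
$P$ be the orthogonal projection onto $L=\{\bx:\sum_i\bx_i=0\}$. We have $J=J\circ P$
and $Pb_\phi=b_\phi=b_\phi\circ P$. So $\bY^t=P\bX^t$ solves
\[
d\bY^t=b_\phi(\bY^t)\,dt+\sigma\,d(P\bB^t),
\]
a gradient system on $L$ with potential $J|_L$, driven by a standard Brownian motion
of $L$. By Lemma \ref{lem:gibbs}, the density proportional to $e^{-2J/\sigma^2}$ on $L$
is invariant. Finally, $(\br_{12},\dots,\br_{1N})$ is a system of linear coordinates
on $L$.
\end{proof}

\subsection{Coercivity at the invariant density}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:ex} and the hypothesis on $\Phi_0$, the continuous function
$\Phi(|x|)-\Phi(0)$ is negative definite and at least $a|x|^{2\beta}$. So $k$ in
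\eqref{eq:k} is admissible, and the density \eqref{eq:p} is $p_k$. Since $2\beta\geq1$,
$\Phi'$ is locally bounded. By Proposition \ref{prop:inv}, $(\br_{12}^t,\br_{13}^t)$ has
density $p_k$ for every $t$, and Proposition \ref{prop:key} applies.
\end{proof}

\begin{remark}[More particles and other potentials]\label{rmk:N}
The same proof gives coercivity for every $N\geq3$ and every $\Phi$ as in Proposition
\ref{prop:inv}, when the relative positions start from the invariant density. Indeed,
given $\br_{14},\dots,\br_{1N}$, the pair $(\br_{12},\br_{13})$ has a density
proportional to $w(u)w(v)k(u-v)$, where $w(u)=k(u)\prod_{l=4}^Nk(u-\br_{1l})$. Applying
\eqref{eq:par} to each of the $N-2$ factors of $w$ and averaging as in Lemma
\ref{lem:k}(i) gives $k*w\geq(\int k^{N-1})\,w$. The proof of \eqref{eq:key}, with
$f=wF$, now shows that the conditional expectation of
$\ip{F(\br_{12})}{F(\br_{13})}$ is almost surely positive. This recovers the stationary
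coercivity theorem of \cite{LL}, without requiring $\Phi$ to contain a term of power
growth.
\end{remark}

\appendix
\section{Appendix}

\subsection{Positive and negative definite kernels}

A real symmetric kernel $K$ on $\R^d\times\R^d$ is \emph{positive-definite} if
$\sum c_ic_jK(x_i,x_j)\geq0$ for all finite families $x_i\in\R^d$, $c_i\in\R$. The next
two lemmas go back to Schoenberg; see \cite[Chapter 3]{BCR}.

\begin{lemma}\label{lem:sch}
Let $\Psi$ be a real symmetric kernel with $\sum c_ic_j\Psi(x_i,x_j)\leq0$ whenever
$\sum c_i=0$. Then $e^{-\Psi}$ is positive-definite.
\end{lemma}

\begin{proof}
Adjoining the point $0$ with coefficient $-\sum c_i$ to an arbitrary family shows that
$G(u,v)=\Psi(u,0)+\Psi(v,0)-\Psi(u,v)-\Psi(0,0)$ is positive-definite. By the Schur
product theorem, so is $e^G=\sum_nG^n/n!$. Finally,
$e^{-\Psi(u,v)}=g(u)g(v)e^{G(u,v)}$ with $g(u)=e^{\Psi(0,0)/2-\Psi(u,0)}$.
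\end{proof}

\begin{lemma}\label{lem:ex}
Nonnegative quadratic forms on $\R^d$ are negative definite, and so is $|x|^{2\beta}$
for $0<\beta\leq1$.
\end{lemma}

\begin{proof}
Let $\sum c_j=0$. A quadratic form $q\geq0$ satisfies
$\sum c_jc_l\,q(x_j-x_l)=-2q(\sum c_jx_j)\leq0$, which also covers $\beta=1$. For
$\beta<1$, rotation and scaling give
$|x|^{2\beta}=C\int(1-\cos\ip{\xi}{x})|\xi|^{-d-2\beta}d\xi$ with $C>0$, and
$\sum c_jc_l(1-\cos\ip{\xi}{x_j-x_l})=-|\sum c_je^{i\ip{\xi}{x_j}}|^2\leq0$.
\end{proof}

\subsection{Invariance of the Gibbs density}

This classical fact serves only to confirm that \eqref{eq:p} is invariant, as the
statement of Theorem \ref{thm:main}(c) says. We include the reduction to smooth
potentials because the drift given by \eqref{eq:Phi} need not be Lipschitz, or even
continuous, where two particles meet.

\begin{lemma}\label{lem:gibbs}
Let $H:\R^n\to\R$ be locally Lipschitz, let $\pi=Ce^{-2H/\sigma^2}$ be a probability
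density, and let $b$ be a locally bounded Borel field equal to $-\nabla H$ almost
everywhere. If $Y$ solves $dY^t=b(Y^t)\,dt+\sigma\,dW^t$ on $[0,T]$, with $W$ a standard
Brownian motion, and $Y^0$ has density $\pi$, then so does each $Y^t$.
\end{lemma}

\begin{proof}
Fix an open ball $D$ and a Borel set $A\subset D$. Let $\omega^s=y+\sigma W^s$. By
Girsanov's theorem, applied up to the exit time from $D$,
\[
\PP\big(Y^t\in A,\ Y^{[0,t]}\subset D\big)=\int_D\pi(y)\,
\E\Big[\mathbf 1_{\{\omega^t\in A,\ \omega^{[0,t]}\subset D\}}\,
e^{\sigma^{-2}\int_0^t(\ip{b(\omega^s)}{d\omega^s}-\frac12|b(\omega^s)|^2ds)}\Big]dy .
\]
Cut off and mollify $H$ to get $H_m\in C_c^\infty$ such that, on $D$, $H_m\to H$
uniformly and $b_m=-\nabla H_m\to b$ boundedly and almost everywhere. The function
$\pi_m=Ce^{-2H_m/\sigma^2}$ satisfies $\frac{\sigma^2}{2}\nabla\pi_m=b_m\pi_m$, so the
measure $\pi_m\,dy$ is invariant for the diffusion with the smooth, compactly supported
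drift $b_m$. Hence the right side above, with $(\pi_m,b_m)$ in place of $(\pi,b)$, is at
most $\int_A\pi_m$. Brownian motion spends no time in a null set, so by It\^o's
isometry the exponents converge in probability on $\{\omega^{[0,t]}\subset D\}$. By
Fatou's lemma, the left side is at most $\int_A\pi$. Letting $D$ increase to $\R^n$
gives $\PP(Y^t\in A)\leq\int_A\pi$ for all bounded $A$. Both sides are probability
measures, so they are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berg} C.~Berg, On the support of the measures in a symmetric convolution
semigroup, \emph{Math. Z.} 148 (1976), 141--146.

\bibitem{BCR} C.~Berg, J.~P.~R.~Christensen, P.~Ressel, \emph{Harmonic Analysis on
Semigroups}, Springer, 1984.

\bibitem{BFHM17} M.~Bongini, M.~Fornasier, M.~Hansen, M.~Maggioni, Inferring interaction
rules from observations of evolutive systems I: the variational approach,
\emph{Math. Models Methods Appl. Sci.} 27 (2017), 909--951.

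\bibitem{DH} L.~Della Maestra, M.~Hoffmann, Nonparametric estimation for interacting
particle systems: McKean--Vlasov models, arXiv:2011.03762.

\bibitem{Ginibre} J.~Ginibre, General formulation of Griffiths' inequalities,
\emph{Comm. Math. Phys.} 16 (1970), 310--328.

\bibitem{LL} Z.~Li, F.~Lu, On the coercivity condition in the learning of interacting
particle systems, arXiv:2011.10480.

\bibitem{LLMTZ} Z.~Li, F.~Lu, M.~Maggioni, S.~Tang, C.~Zhang, On the identifiability of
interaction functions in systems of interacting particles, \emph{Stochastic Process.
Appl.} 132 (2021), 135--163. Statements are quoted from arXiv:1912.11965.

\bibitem{LZTM19} F.~Lu, M.~Zhong, S.~Tang, M.~Maggioni, Nonparametric inference of
interaction laws in systems of agents from trajectory data, \emph{Proc. Natl. Acad.
Sci. USA} 116 (2019), 14424--14433.

\bibitem{Price} T.~M.~Price, An inequality for the heat kernel on an Abelian Cayley
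graph, arXiv:1612.07306.

\bibitem{RSD} O.~Regev, N.~Stephens-Davidowitz, An inequality for Gaussians on lattices,
\emph{SIAM J. Discrete Math.} 31 (2017), 749--757.

\bibitem{Sharpe} M.~Sharpe, Zeroes of infinitely divisible densities, \emph{Ann. Math.
Statist.} 40 (1969), 1503--1505.

\bibitem{SGFSL} B.~K.~Sriperumbudur, A.~Gretton, K.~Fukumizu, B.~Sch\"olkopf,
G.~R.~G.~Lanckriet, Hilbert space embeddings and metrics on probability measures,
\emph{J. Mach. Learn. Res.} 11 (2010), 1517--1561.

\bibitem{WSL} X.~Wang, I.~Seroussi, F.~Lu, Optimal minimax rate of learning nonlocal
interaction kernels, arXiv:2311.16852.

\end{thebibliography}
\end{document}
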